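# Root functions of perturbed oscillators. The case of bounded and uniformly localized potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the root functions of $-d^2/dx^2+|x|^{2a}+V$, $a\ge1$, when the complex potential $V$ has the critical size $|x|^{a-1}$. For the harmonic oscillator this is the case of bounded potentials, where Adduci and Mityagin obtained a Riesz basis if $\|V\|_\infty<1$. We construct a smooth potential with $\|V\|_\infty=1$ whose eigenfunctions are not a basis. On the other hand, there is a Riesz basis, with no smallness assumption, whenever
$$(1+x^2)^{(1-a)/2}\,V\in H^\gamma_{2,\,unif}(\mathbb R),\qquad \gamma>0 .$$
For $\gamma=0$ there is a Riesz basis with parentheses of bounded length, and for no $a$ can the parentheses be dropped in general. In dimension $n\ge2$ we find a bounded perturbation of the harmonic oscillator whose spectral expansion diverges however the eigenvalues are ordered and grouped.

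## 1. INTRODUCTION

This paper concerns the basis property in $L_2(\mathbb R)$ of the root functions of the operator
$$L=H+V,\qquad H=-\frac{d^2}{dx^2}+|x|^{2a},\qquad a\ge1,$$
where the complex potential has the form
$$V(x)=\langle x\rangle^{a-1}W(x),\qquad W\in L_{p,\,unif}(\mathbb R),\qquad \langle x\rangle=(1+x^2)^{1/2}. \tag{1}$$
Such a perturbation is as large as the gaps between the eigenvalues $\mu_k$ of $H$. We show that the answer then depends on the local regularity of $W$.

The following results are known.

1) If $W$ is bounded, the root functions form a Riesz basis with parentheses. This is a case of the Markus–Matsaev theorem [7, §6]. Shkalikov's extensions to locally subordinate perturbations are surveyed in [13].

2) If $a=1$ and either $V\in L_p(\mathbb R)$, $2\le p<\infty$, or $\|V\|_\infty<1$, there is a Riesz basis of root functions (Adduci and Mityagin [1]).

3) The same holds for $a=1$ and $V\in L_p(\mathbb R)$, $1\le p<\infty$, and for certain distributions $V$. For general $a$ it holds if $|V(x)|\le C\langle x\rangle^{\alpha}$ with $\alpha<a-1$ (Adduci and Mityagin [2], Mityagin and Siegl [8, 9]).

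4) For larger perturbations the basis property can fail (Davies [4]; Mityagin, Siegl and Viola [10]). An example is $a=1$, $V=ix$.

In 2) and 3) the matrix elements of $V$ are small compared with the gaps. These papers leave the critical case open. In particular, they do not decide whether the harmonic oscillator with an arbitrary bounded potential has a basis of root functions. The theorems below settle this question. We write $\varphi_k$ for the normalized eigenfunctions of $H$, and $P_\lambda$ for the Riesz projection of $L$ at an eigenvalue $\lambda$.

**Theorem 1.** *Let $1\le p<\infty$, $p>(2a-1)/(a+1)$, and let $V$ satisfy (1).*

*a) The spectrum of $L$ splits into groups of uniformly bounded total multiplicity whose Riesz projections sum unconditionally to the identity. A Riesz basis of root functions exists if and only if $\sup_\lambda\|P_\lambda\|<\infty$.*

*b) Suppose also that*
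$$\|W(\cdot+y)-W\|_{p,\,unif}\to0\quad\text{as }y\to0. \tag{2}$$
*Then a Riesz basis of root functions exists. Outside a bounded set the spectrum consists of simple eigenvalues*
$$\lambda_k=\mu_k+(V\varphi_k,\varphi_k)+o(\mu_{k+1}-\mu_k).$$

One may always take $p=2$, and for the harmonic oscillator one may take $p=1$. Condition (2) holds if $W\in H^\gamma_{2,\,unif}$ with $\gamma>0$, and also if $W$ is periodic, or bounded and uniformly continuous. Thus b) covers the potentials $x^2+c\operatorname{sgn}x$ and $x^{2a}+cx^{a-1}$, $a\in\mathbb N$, for all $c\in\mathbb C$.

Without (2) the conclusion of b) fails, and the constant $1$ in 2) is sharp.

**Theorem 2.** *There is $V\in C^\infty(\mathbb R)$ with $\|V\|_\infty=1$ such that all eigenvalues of $-d^2/dx^2+x^2+V$ are simple, but its eigenfunctions are not a Schauder basis in any order.*

The last theorem treats the other exponents and the higher dimensions.

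**Theorem 3.** *For every $a\ge1$ there is $V\in C^\infty(\mathbb R)$ with $|V(x)|\le C\langle x\rangle^{a-1}$ such that no system of root functions of $L$ is a Schauder basis.*

*For $a=1$ this bounded potential can be chosen with a further property. Let $n\ge2$, and let $\Lambda_1\subset\Lambda_2\subset\cdots$ be any finite sets exhausting the spectrum of $-\Delta+|x|^2+V(x_1)$ in $L_2(\mathbb R^n)$. Then the norms of the corresponding Riesz projections tend to infinity.*

Our use of uniformly localized spaces follows the work of Belyaev and Shkalikov [3] on multipliers between Bessel potential spaces whose smoothness indices have different signs. They reduce the multiplier estimate to a local one, so that only a uniformly localized norm in the sense of Strichartz [14] enters. We prove an analogous estimate for a scale that measures the distance from the $N$-th energy level. Uniformly in $N$, the potential is a multiplier from index $\sigma$ to index $-\sigma$ for some $\sigma<1/2$. The resulting compactness takes the place of smallness.

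Several other ingredients are borrowed. Limit operators are a standard tool [12], and the summation of contour integrals follows [1, 13]. The potentials in Theorem 3 are resonant potentials of Wigner–von Neumann type. For $a=1$ and bounded $V$, Theorem 1a) is close to Zwart's theorem on generators of groups [15], and we do not claim that case as new.

Notation and known facts are collected in §2. In §3 we prove the multiplier estimate and two lemmas on limit operators. The theorems are proved in §4.

## 2. BASIC DEFINITIONS AND FACTS

**1.** We use the following notation.

1) $\|\cdot\|$ is the norm of $L_2$ or an operator norm, and $f_k=(f,\varphi_k)$.

2) $\rho(x)=\langle x\rangle^{a-1}$.

3) $\{e_j\}$ is the standard basis of $\ell_2(\mathbb Z)$, and $De_j=je_j$.

4) $C$ and $c$ are positive constants, and $\asymp$ denotes a two-sided estimate.

**2.** The space $L_{p,\,unif}$ has the norm $\|W\|_{p,\,unif}=\sup_y\|W\|_{L_p(y,y+1)}$. The space $H^\gamma_{2,\,unif}$ has the norm $\sup_y\|\eta(\cdot-y)W\|_{H^\gamma_2}$, where $\eta\in C_0^\infty$ equals $1$ on $[-1,1]$. For $\gamma>0$ its elements satisfy (2) with $p=2$, by Plancherel's theorem.

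A *root function* is a nonzero element of the range of some $P_\lambda$. Multiplicities are algebraic.

**Remark 1.** Suppose that projections $\Pi_i$, with $\Pi_i\Pi_j=0$ for $i\ne j$, satisfy
$$\sum_i|(\Pi_if,g)|\le C\|f\|\|g\|,\qquad \sum_i(\Pi_if,g)=(f,g).$$
Then their finite sums are uniformly bounded and their ranges span a dense set. Hence $\sum\Pi_if=f$ unconditionally, and orthonormal bases of the ranges together form a Riesz basis [5, Ch. VI, §5].

**Remark 2.** If some system of root functions is a Schauder basis, then $P_\lambda$ is the coordinate projection onto the basis vectors belonging to $\lambda$. So $\|P_\lambda\|$ is bounded over the simple eigenvalues. For a Riesz basis it is bounded over all eigenvalues.

**3.** We take the functions $\varphi_k$, $k\ge0$, real and positive near $+\infty$. Put
$$R_k=\mu_k^{1/(2a)},\qquad c_a=\int_{-1}^1\frac{du}{\sqrt{1-|u|^{2a}}},\qquad d_k=\frac{2\pi}{c_a}R_k^{a-1},$$
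$$\theta(t)=\frac{\pi}{c_a}\int_t^1\frac{du}{\sqrt{1-|u|^{2a}}},\qquad \Phi_k(x)=\int_x^{R_k}\sqrt{\mu_k-|y|^{2a}}\,dy-\frac\pi4 .$$
The following are classical consequences of the Airy approximation at a simple turning point (see [11, Ch. 11] and [9]):
$$\int_{-R_k}^{R_k}\sqrt{\mu_k-|x|^{2a}}\,dx=\pi\Big(k+\frac12\Big)+o(1), \tag{3}$$
$$\varphi_k(x)^2\le CR_k^{-1/2}\Big(\big||x|-R_k\big|+R_k^{-(2a-1)/3}\Big)^{-1/2},\qquad x\in\mathbb R, \tag{4}$$
$$\varphi_k(R_kt)=\Big(\frac{2|\theta'(t)|}{\pi R_k}\Big)^{1/2}\big(\cos\Phi_k(R_kt)+o(1)\big). \tag{5}$$
Formula (5) is uniform on compact subsets of $(-1,1)$.

The derivative of the integral in (3) with respect to $\mu_k$ equals $\pi/d_k$. Therefore
$$\begin{gathered}R_k\asymp\langle k\rangle^{1/(a+1)},\qquad \mu_k\asymp\langle k\rangle d_k,\qquad \mu_{k+1}-\mu_k\sim d_k\sim d_{k+1},\\ |\mu_k-\mu_N|\asymp|k-N|\max(d_k,d_N).\end{gathered} \tag{6}$$

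## 3. THREE LEMMAS

Throughout this section $p$ and $V$ are as in Theorem 1. We begin with the multiplier estimate.

**Lemma 1.** *There is $\varepsilon=\varepsilon(a,p)\in(0,1/2)$ such that for $N\ge1$*
$$\int|V||f|^2\le C\|W\|_{p,\,unif}\,d_N\|f\|^2,\qquad f\in\operatorname{span}\{\varphi_k:|k-N|\le N^\varepsilon\}. \tag{7}$$
*Moreover, for $\sigma>(1-\varepsilon)/2$, $N\ge0$ and $f\in L_2$,*
$$\int|V||f|^2\le C_\sigma\|W\|_{p,\,unif}\sum_kd_k\langle k-N\rangle^{2\sigma}|f_k|^2. \tag{8}$$

*Proof.* Let $\|W\|_{p,\,unif}=1$. Each $\varphi_k$ decays rapidly, so in (7) we may assume that $N$ is large. Put
$$R=R_N,\qquad q=\mu_N-|x|^{2a},\qquad g=f''+qf=(\mu_N-H)f.$$
If $\varepsilon\le1/(2a+2)$, then (6) gives
$$\|g\|\le CN^\varepsilon d_N\|f\|\le CR^{a-1/2}\|f\|.$$

For $I=[m,m+1]$, $m\in\mathbb Z$, let $I^*=[m-1,m+2]$. Call $I$ *regular* if $I^*$ is at distance at least $1$ from $\pm R$. On such an $I^*$ we have
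$$|q|\ge\max(R,|x|)^{2a-1},\qquad |q'|\le2a|q|,$$
so $|q|\asymp\kappa_I^2$ there for some number $\kappa_I\ge1$. The quantities
$$m_I=\int_{I^*}\big(|f|^2+|g|^2/|q|\big)$$
satisfy $\sum m_I\le C\|f\|^2$, the sum being over regular intervals.

Take a cutoff $\eta$ supported in $I^*$ and equal to $1$ on $I$. Multiplying $g$ by $\eta^2\bar f$ and integrating by parts, we get
$$\int\eta^2\big(|f'|^2-q|f|^2\big)\le\frac12\int\eta^2\big(|f'|^2+|q||f|^2\big)+Cm_I .$$

If $q<0$ on $I^*$, this gives $\int_I(|f'|^2+\kappa_I^2|f|^2)\le Cm_I$. Hence $\sup_I|f|^2\le Cm_I/\kappa_I$. Since $\rho\le C\kappa_I$ on $I$, we obtain $\sup_I\rho|f|^2\le Cm_I$.

If $q>0$ on $I^*$, the same inequality gives $\int_Ie\le Cm_I$ for $e=|f|^2+|f'|^2/q$. Also
$$|e'|=\Big|\frac{2\operatorname{Re}(g\bar f')}{q}-\frac{q'|f'|^2}{q^2}\Big|\le\frac{|g|^2}{q}+(1+2a)e .$$
Hence $\sup_I|f|^2\le Cm_I$, while $\rho\le Cd_N$ on $I$.

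In both cases $\int_I|V||f|^2\le Cd_Nm_I$. So the regular intervals contribute at most $Cd_N\|f\|^2$.

The number of remaining intervals is bounded. On them $\rho\le Cd_N$ and $|f|^2\le\|f\|^2\sum_{|k-N|\le N^\varepsilon}\varphi_k^2$. For these $k$, estimate (4) yields
$$\|\varphi_k^2\|_{L_{p'}(I)}\le C\Big(R^{-1/2}+R^{\frac13\left(\frac{2a-1}{p}-a-1\right)}\Big)\log R,\qquad \frac1p+\frac1{p'}=1 .$$
Both exponents are negative, so the right-hand side is $O(N^{-\varepsilon})$ for small $\varepsilon$. Hölder's inequality completes the proof of (7).

Any $\ell$ consecutive indices are covered by $C\ell^{1-\varepsilon}$ blocks of the kind used in (7). If $f_k$ vanishes outside these indices, then (7) and the Cauchy–Schwarz inequality give
$$\big\||V|^{1/2}f\big\|\le C\ell^{(1-\varepsilon)/2}\Big(\sum_kd_k|f_k|^2\Big)^{1/2}.$$
Applying this to the parts of $f$ with $2^i\le\langle k-N\rangle<2^{i+1}$ and summing over $i$, we obtain (8). ∎

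Fix $\sigma\in((1-\varepsilon)/2,\,1/2)$. Since $d_k\langle k\rangle^{2\sigma}=o(\mu_k)$, estimate (8) shows that $V$ is form bounded with respect to $H$ with relative bound zero. We define $L$ as the form sum. It is $m$-sectorial and has compact resolvent [6, Ch. VI].

For a given $N$ we embed $L_2(\mathbb R)$ in $\ell_2(\mathbb Z)$ by $\varphi_{N+j}\mapsto e_j$. All matrices and resolvents are extended by zero to the indices $j<-N$. Put
$$(B_N)_{jk}=\frac{1}{\sqrt{d_{N+j}d_{N+k}}}\int V\varphi_{N+j}\varphi_{N+k},\qquad \Omega=\operatorname{diag}\langle j\rangle^{-\sigma},\qquad T_N=\Omega B_N\Omega .$$
By (8) with a slightly smaller exponent, $\Omega^{-\delta}T_N\Omega^{-\delta}$ is uniformly bounded for some $\delta>0$. The operator $\Omega^\delta$ is compact. So, for $W$ in a bounded set, *entrywise convergence of operators $T_N$ implies convergence in norm.*

For $\lambda=\mu_N+d_Nz$ define the diagonal operators
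$$Y_N=\operatorname{diag}\big(\langle j\rangle^\sigma d_{N+j}^{1/2}\big),\quad E_N(z)=d_N^{1/2}Y_N(H-\lambda)^{-1},\quad G_N(z)=Y_N^2(H-\lambda)^{-1}.$$
Then $V=Y_NT_NY_N$ in the sense of forms. If $I+T_NG_N(z)$ is invertible, then $\lambda$ lies in the resolvent set of $L$ and
$$d_N(L-\lambda)^{-1}=d_N(H-\lambda)^{-1}-E_N(I+T_NG_N)^{-1}T_NE_N. \tag{9}$$
Indeed, the right-hand side maps into the form domain, and applying $H-\lambda+Y_NT_NY_N$ to it gives $d_NI$. An operator with compact resolvent is invertible as soon as it is surjective.

**Lemma 2.** *Let $W$ range over a bounded set in $L_{p,\,unif}$.*

*a) There is $h\ge1$ such that $\|T_NG_N(z)\|\le1/2$ for all $N$, whenever $|\operatorname{Re}z|\le2$ and $|\operatorname{Im}z|\ge h$.*

*b) Every sequence of pairs $(N,W)$ with $N\to\infty$ has a subsequence along which $B_N$ converges entrywise to a bounded operator $B$. Along it,*
$$d_N(L-\mu_N-d_Nz)^{-1}\to(D+B-z)^{-1}$$
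*in norm, uniformly on each compact subset $K$ of the resolvent set of $D+B$. If $K\cap\mathbb Z=\varnothing$, then $(I+T_NG_N(z))^{-1}$ is uniformly bounded on $K$ for large $N$.*

We call such a $B$ a *limit operator*.

*Proof.* By (6), the estimate
$$\frac{\max(d_N,d_{N+j})}{|\mu_{N+j}-\lambda|}\le\frac{C}{\langle j\rangle} \tag{10}$$
holds when $\operatorname{Re}z$ is bounded and $|j|$ is large. The corresponding entries of $G_N$ are $O(\langle j\rangle^{2\sigma-1})$. For bounded $j$ the entries are $O(|\operatorname{Im}z|^{-1})$. This proves a).

By (7), every fixed finite section of $B_N$ has norm at most $C$ for large $N$, with $C$ independent of the section. This gives the subsequence and the boundedness of $B$. It follows that $T_N\to\Omega B\Omega$ in norm.

Let $K\cap\mathbb Z=\varnothing$. For fixed $j$ we have $(\mu_{N+j}-\lambda)/d_N\to j-z$. Hence (10) holds for all $j$ when $z\in K$ and $N$ is large. Consequently $d_N(H-\lambda)^{-1}$, $E_N$ and $G_N$ converge in norm, uniformly on $K$, to
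$$(D-z)^{-1},\qquad E=\Omega^{-1}(D-z)^{-1},\qquad \Omega^{-2}(D-z)^{-1}.$$
So $I+T_NG_N\to I+\Omega BE$. This limit is invertible because $I+BE\Omega=I+B(D-z)^{-1}$ is invertible. We can therefore pass to the limit in (9), and the result is the same formula for $(D+B-z)^{-1}$.

Finally, let an integer belong to the resolvent set of $D+B$. The Riesz projections for a small circle about it tend to zero, so they vanish for large $N$. The maximum principle extends the convergence to the disc. ∎

The next lemma computes limit operators. The first term in the brackets in (11) produces a Laurent matrix, and the second a Hankel matrix.

**Lemma 3.** *a) For fixed $j,k$, uniformly for $\|W\|_\infty\le C$,*
$$(B_N)_{jk}=\frac1{\pi d_N}\int_{-1}^1V(R_Nt)\Big[\cos\big((j-k)\theta\big)+\cos\big(2\Phi_N(R_Nt)+(j+k)\theta\big)\Big]|\theta'|\,dt+o(1), \tag{11}$$
*where $\theta=\theta(t)$ and $N\to\infty$.*

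*b) If a fixed $W\in L_{p,\,unif}$ satisfies (2), then the entries $B_{jk}$ of each of its limit operators depend only on $j-k$.*

*Proof.* Fix $\delta>0$. Differentiating the phase with respect to the eigenvalue and using (6), we find
$$\Phi_{N+j}(R_Nt)-\Phi_N(R_Nt)\to j\theta(t)$$
uniformly for $|t|\le1-\delta$. Together with (5), this gives (11) with both integrals restricted to $|x|=R_N|t|\le(1-\delta)R_N$. The omitted part of the right-hand side is $O(\delta^{1/2})$.

For the left-hand side, note that
$$\Phi_N(R_Nt)=R_N^{a+1}\int_t^1\sqrt{1-|u|^{2a}}\,du-\frac\pi4 . \tag{12}$$
By (5) and the Riemann–Lebesgue lemma, the integral of $\varphi_{N+k}^2$ over $|x|\le(1-\delta)R_N$ tends to $1-O(\delta^{1/2})$. Also $\|\rho\varphi_{N+j}\|\le Cd_N$, by Hölder's inequality and the bound $\int|x|^{2a}\varphi_l^2\le\mu_l$. So the omitted part of the left-hand side is $O(\delta^{1/4})$ for large $N$. Letting $\delta\to0$ proves a).

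For b) we must show that $(B_N)_{j+1,k+1}-(B_N)_{jk}\to0$. By (2), the mollifications of $W$ converge to $W$ in $L_{p,\,unif}$. In view of (7), we may therefore assume that $W$ and $W'$ are bounded.

Then $V(R_Nt)/d_N$ is bounded on $[-1,1]$ and its derivative is $O(R_N)$. By (12) and one integration by parts, the second term in (11) contributes $O_\delta(R_N^{-a})$ on $|t|\le1-\delta$. Elsewhere it contributes $O(\delta^{1/2})$. The first term depends only on $j-k$. ∎

## 4. PROOFS OF THE MAIN THEOREMS

**Proof of Theorem 1.**

*Step 1.* We claim that for large $N$ there is $\tau_N\in[1/4,3/4]$ such that
$$\|(I+T_NG_N(z))^{-1}\|\le C\qquad\text{for }\operatorname{Re}z=\tau_N,$$
with $C$ independent of $N$. Otherwise the best such constants would tend to infinity along a sequence. Pass to a subsequence with a limit operator $B$. Since $D+B$ has discrete spectrum, some segment $[\tau-ih,\tau+ih]$ with $\tau\in[1/4,3/4]$ avoids it. Lemma 2 gives a uniform bound on the whole line $\operatorname{Re}z=\tau$, a contradiction.

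*Step 2.* Put $\xi_N=\mu_N+d_N\tau_N$. Let $\Pi_N$ be the Riesz projection for the spectrum in the strip $\xi_{N-1}<\operatorname{Re}\lambda<\xi_N$. By Lemma 2a), this part of the spectrum lies in the rectangle cut out by $|\operatorname{Im}\lambda|<hd_N$. For large $N$, the only eigenvalue of $H$ in the rectangle is $\mu_N$. Define
$$[f]_N^2=\sum_k\langle k-N\rangle^{2\sigma-2}|f_k|^2 .$$
Since $\sigma<1/2$, we have $\sum_N[f]_N^2\le C\|f\|^2$.

Apply (9) and (10) on the boundary of the rectangle, with the index $N-1$ on its left side and $N$ on the other three. This gives
$$\big|\big((L-\lambda)^{-1}f-(H-\lambda)^{-1}f,\,g\big)\big|\le Cd_N^{-1}[f]_N[g]_N .$$
The boundary has length $O(d_N)$, and $|f_Ng_N|\le[f]_N[g]_N$. Hence
$$|(\Pi_Nf,g)|\le C[f]_N[g]_N. \tag{13}$$
It follows that $\sum_N|(\Pi_Nf,g)|\le C\|f\|\|g\|$ and
$$\operatorname{rank}\Pi_N=\sum_k(\Pi_N\varphi_k,\varphi_k)\le C\sum_j\langle j\rangle^{2\sigma-2}\le C .$$

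*Step 3.* Let $S_N$ be the Riesz projection for the finitely many eigenvalues with $\operatorname{Re}\lambda<\xi_N$. Fix $k,l$ and let $N$ be large. By (9),
$$\big|\big((L-\lambda)^{-1}\varphi_k-(H-\lambda)^{-1}\varphi_k,\,\varphi_l\big)\big|\le C_{k,l}N^{2\sigma}|\lambda|^{-2}$$
on the line $\operatorname{Re}\lambda=\xi_N$. The same holds for large $|\lambda|$ to the left of the line, since $\|G_N\|\to0$ there as $|\lambda|\to\infty$. Moving the contour to this line, we get
$$|(S_N\varphi_k,\varphi_l)-\delta_{kl}|\le C_{k,l}N^{2\sigma}/\mu_N\to0 .$$
The $S_N$ are uniformly bounded by Step 2, so $S_N\to I$ weakly. Remark 1, applied to $S_{N_0}$ and the $\Pi_N$ with $N>N_0$, proves the first assertion of a).

*Step 4.* Suppose that $\sup\|P_\lambda\|<\infty$. For $\lambda$ in the $N$-th strip, (13) gives
$$|(P_\lambda f,g)|=|(P_\lambda\Pi_Nf,\Pi_N^*g)|\le C[f]_N[g]_N .$$
Each strip contains a bounded number of eigenvalues, so Remark 1 yields a Riesz basis of root functions. The converse is contained in Remark 2. This proves a).

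*Step 5.* Assume (2). By Lemma 3b), under the identification $e_j\leftrightarrow e^{ij\theta}$ every limit operator $B$ is multiplication by a bounded function $b$ on the circle, with mean $B_{00}$. Multiplication by $\exp\big(-i\int_0^\theta(b-B_{00})\big)$ is a similarity between $D+B=-i\,d/d\theta+b$ and $D+B_{00}$. So the spectrum of $D+B$ consists of the simple eigenvalues $j+B_{00}$, $j\in\mathbb Z$.

Take any sequence of eigenvalues of $L$ tending to infinity. By Step 2 they have the form $\lambda=\mu_N+d_Nz$ with bounded $z$. Pass to a subsequence along which $z\to z_0$ and $B_N\to B$.

By Lemma 2, the Riesz projections for a small circle about $z_0$ converge in norm to a projection of rank at most one. They are nonzero, so they eventually have rank one and equal $P_\lambda$. Thus all large eigenvalues are simple and $\sup\|P_\lambda\|<\infty$. Step 4 gives the Riesz basis.

Finally, put $\nu_k=\mu_k+(V\varphi_k,\varphi_k)$. Whenever $B_N\to B$, we have
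$$(\nu_{N+j}-\mu_N)/d_N\to j+B_{00}\qquad\text{for every }j .$$
Fix $\delta\in(0,1/4)$. The same subsequence argument shows that for large $k$ the disc $|\lambda-\nu_k|<\delta d_k$ contains exactly one eigenvalue, and that every large eigenvalue lies in such a disc. Theorem 1 is proved. ∎

**Proof of Theorem 2.** Here $\mu_k=2k+1$ and the $\varphi_k$ are the Hermite functions.

*Step 1.* Consecutive Hermite functions have no common zeros, so $\psi=\varphi_N+i\varphi_{N+1}$ never vanishes. With $\nu=2N+2$ we have
$$(H-\nu)\psi=-\bar\psi,\qquad \int\psi^2=0,\qquad \int|\psi|^2=2. \tag{14}$$
Thus $\psi$ is an eigenfunction for the unimodular potential $\bar\psi/\psi$. We glue such potentials together.

By (4), $\varphi_k\to0$ locally uniformly. Hence we can choose inductively indices $N_m\to\infty$ and functions $\chi_m\in C_0^\infty$, $0\le\chi_m<1$, with disjoint supports receding to infinity, such that
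$$\|(1-\chi_m)\psi_m\|\to0 .$$
Here $\psi_m$ and $\nu_m$ correspond to $N=N_m$. Put
$$V=\sum_m\chi_m\,\bar\psi_m/\psi_m .$$
Then $V$ is smooth, $|V|<1$ everywhere, and $\|V\|_\infty=1$. Moreover $|V\psi_m-\bar\psi_m|\le2(1-\chi_m)|\psi_m|$, so
$$(L-\nu_m)\psi_m=V\psi_m-\bar\psi_m\to0\quad\text{in }L_2. \tag{15}$$

*Step 2.* Let $\lambda$ be at distance at least $1$ from the spectrum of $H$, and let $0\le s\le1$. For $u\ne0$ in the domain of $H$,
$$\|(H-\lambda)u\|\ge\|u\|>\|sVu\| .$$
So the spectrum of $H+sV$ lies in the disjoint open discs $|\lambda-2k-1|<1$. By continuity in $s$, each disc contains exactly one eigenvalue, and it is simple.

*Step 3.* Suppose that the eigenfunctions form a Schauder basis. By Remark 2 and Theorem 1a), they form a Riesz basis after normalization. Thus $L=UAU^{-1}$ with $A$ normal and $U$ bounded and boundedly invertible.

Put $v_m=U^{-1}\psi_m$. By normality and (15), $(A^*-\nu_m)v_m\to0$. Since $L^*=H+\bar V$, the bounded sequence $u_m=\overline{(U^*)^{-1}v_m}$ satisfies
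$$(L-\nu_m)u_m\to0,\qquad \int u_m\psi_m=\|v_m\|^2\ge c .$$
Write $u_m=\alpha_m\psi_m+\beta_m\bar\psi_m+r_m$ with $r_m\perp\varphi_{N_m},\varphi_{N_m+1}$. By (14), $|\beta_m|\ge c/2$.

The operator $H-\nu_m$ is isometric on the span of $\psi_m$ and $\bar\psi_m$, while $\|(H-\nu_m)r_m\|\ge3\|r_m\|$. Also $\|(H-\nu_m)u_m\|\le\|u_m\|+o(1)$, because $|V|\le1$. Therefore
$$\tfrac89\|(H-\nu_m)r_m\|^2\le\|(H-\nu_m)u_m\|^2-\|u_m\|^2\le o(1).$$
So $(L-\nu_m)r_m\to0$, and hence
$$(L-\nu_m)\bar\psi_m=V\bar\psi_m-\psi_m\to0 .$$
Together with (15), this gives
$$4i\,\varphi_{N_m}\varphi_{N_m+1}=\psi_m(\psi_m-V\bar\psi_m)+\bar\psi_m(V\psi_m-\bar\psi_m)\to0\quad\text{in }L_1 .$$
But (11), applied to the potential $\operatorname{sgn}x$, shows that $\int\operatorname{sgn}x\;\varphi_N\varphi_{N+1}\to2/\pi$. This contradiction proves Theorem 2. ∎

**Proof of Theorem 3.**

*Step 1.* We first describe a model operator. Let $Je_j=e_{1-j}$ and
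$$Z=\{(b,w)\in\mathbb C^2:\ |b|\le1,\ |w|\le1/8\},\qquad c(w)=i\sqrt{1/4-w}.$$
The operator $D+b+c(w)J$ is a direct sum of $2\times2$ blocks, with eigenvalues
$$b+\tfrac12\pm\sqrt{j^2-j+w},\qquad j\ge1 .$$
The circle $\Gamma_b=\{|z-b-1/2|=1\}$ separates the pair with $j=1$ from all the others.

For a resolvent $\mathcal R(z)$ defined on $\Gamma_b$ put
$$P=-\frac1{2\pi i}\oint_{\Gamma_b}\mathcal R\,dz,\qquad A=-\frac1{2\pi i}\oint_{\Gamma_b}z\mathcal R\,dz,$$
$$\beta=\tfrac12\operatorname{tr}A,\qquad \omega=\tfrac12\operatorname{tr}(A-\beta P)^2 .$$
If $P$ has rank two, the enclosed eigenvalues are $\beta\pm\sqrt\omega$. For the model operator, $P$ is orthogonal, $\beta=b+1/2$, $\omega=w$ and $\|A-\beta P\|\ge1/2$.

Hence there is $\eta>0$, independent of $(b,w)\in Z$, such that every resolvent within $2\eta$ of the model resolvent on $\Gamma_b$ satisfies
$$\begin{gathered}\operatorname{rank}P=2,\qquad \|P\|\le2,\qquad \|A-\beta P\|\ge\tfrac14,\\ |\beta-b-\tfrac12|\le\tfrac12,\qquad |\omega-w|\le\tfrac1{16}.\end{gathered} \tag{16}$$

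Take $\chi\in C_0^\infty(\{0<|t|<1\})$ with $0\le\chi\le1$, and let
$$X_{jk}=\frac1\pi\int_{-1}^1\chi(t)\cos\big((j-k)\theta\big)|\theta'|\,dt .$$
This Laurent operator has norm at most $1$ and tends strongly to $I$ as $\chi\to1$ almost everywhere. The model resolvents on the circles $\Gamma_b$ form a compact set of compact operators. So we can fix $\chi$ such that, for all $(b,w)\in Z$, the resolvent of $D+X(b+c(w)J)$ is within $\eta$ of the model resolvent on $\Gamma_b$.

*Step 2.* Let $N_m=m!$ and $t_m=x/R_{N_m}$. By (6), $R_{N_{m-1}}/R_{N_m}\to0$. Choose $m_1$ so that for $m\ge m_1$ the function $\chi(t_m)$ vanishes on $|x|\le R_{N_{m-1}}$. For a sequence $\zeta=(b_m,w_m)_{m\ge m_1}$ of points of $Z$ put
$$V_\zeta(x)=\sum_{m\ge m_1}d_{N_m}\chi(t_m)\Big[b_m+2c(w_m)\cos\big(2\Phi_{N_m}(x)+\theta(t_m)\big)\Big].$$
The terms have disjoint supports, on which $|x|\asymp R_{N_m}$. So $V_\zeta$ is smooth and $|V_\zeta|\le C\rho$ uniformly in $\zeta$.

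Apply (11) with $N=N_m$. The later terms of $V_\zeta$ vanish on the interval of integration. The earlier terms occupy a $t$-interval of length $o(1)$. In the $m$-th term we expand the products of cosines and use (12) and the Riemann–Lebesgue lemma. Since $(XJ)_{jk}=X_{j,1-k}$, we find that
$$B_{N_m}-X\big(b_m+c(w_m)J\big)\to0$$
entrywise, uniformly in $\zeta$.

By Lemma 2b) and the compactness of $Z$, there is $m_0$ with the following property. For all $m\ge m_0$ and all $\zeta$, the resolvent $d_{N_m}(H+V_\zeta-\mu_{N_m}-d_{N_m}z)^{-1}$ satisfies (16) with $(b,w)=(b_m,w_m)$. Denote the corresponding numbers by $\beta_m(\zeta)$ and $\omega_m(\zeta)$.

These functions are continuous in the product topology. Indeed, for fixed $N$ the entries of $T_N$ depend continuously on $\zeta$, by dominated convergence. Hence $T_N$ and the resolvent depend continuously on $\zeta$ in norm.

*Step 3.* Enumerate the dyadic subintervals of $[0,1]$ of length at most $1/2$ as $[s_m,s_m+\delta_m]$, $m\ge m_0$. Consider the map that fixes the coordinates with $m<m_0$ and acts on the others by
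$$b_m\mapsto b_m-\beta_m(\zeta)+s_m+\frac{\delta_m}{2},\qquad w_m\mapsto w_m-\omega_m(\zeta)+\frac{\delta_m^2}{4}.$$
By (16), it is a continuous self-map of a product of copies of the compact convex set $Z$. The Schauder–Tychonoff theorem gives a fixed point $\zeta$.

For $V=V_\zeta$, the operator $L$ has the simple eigenvalues
$$\lambda_m^-=\mu_{N_m}+d_{N_m}s_m,\qquad \lambda_m^+=\lambda_m^-+d_{N_m}\delta_m .$$
Let $P_m^\pm$ be their Riesz projections. Then $A-\beta P=\frac12\delta_m(P_m^+-P_m^-)$, so
$$\|P_m^+-P_m^-\|\ge\frac1{2\delta_m}\to\infty .$$
By Remark 2, no system of root functions is a Schauder basis.

Let $\gamma_m$ be the angle between the two eigenfunctions. Since $\|P_m^\pm\|\le\|P\|/\sin\gamma_m\le2/\sin\gamma_m$, we also have
$$\sin\gamma_m\le8\delta_m. \tag{17}$$

*Step 4.* Let $a=1$, so that $\mu_N=2N+1$ and $d_N=2$. The harmonic oscillator in the variables $x_2,\dots,x_n$ has the eigenvalues $n-1+2l$, $l\ge0$. Multiply both eigenfunctions from Step 3 by the same eigenfunction of this oscillator. We obtain eigenfunctions of $-\Delta+|x|^2+V(x_1)$, still at the angle $\gamma_m$, with eigenvalues
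$$n+2(N_m+l+s_m)\qquad\text{and}\qquad n+2(N_m+l+s_m+\delta_m).$$

Fix $\delta=2^{-r}$, $r\ge1$. All dyadic intervals of length $\delta$ occur in our list. By (17) there is therefore $j_r$ such that, for every $j\ge j_r$, the numbers $n+2\delta j$ and $n+2\delta(j+1)$ are eigenvalues with eigenfunctions at an angle of sine at most $8\delta$.

Let $\Lambda$ be a finite subset of the spectrum containing $n+2\delta j_r$. Take the largest $j$ with $n+2\delta j\in\Lambda$. The Riesz projection $P_\Lambda$ fixes the first of the two eigenfunctions and annihilates the second. Hence $\|P_\Lambda\|\ge2^r/8$. For each $r$ this applies to all sufficiently large sets of the exhaustion. Theorem 3 is proved. ∎

**Remark 3.** By the uniform boundedness principle, the expansion over root subspaces in Step 4 diverges for some function, whatever the order and grouping. The example uses multiple eigenvalues, and Theorem 3 does not exclude arrangements that split a root subspace between different parentheses. We do not know whether there is such an example with simple spectrum.

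## REFERENCES

1. J. Adduci, B. Mityagin, *Eigensystem of an $L^2$-perturbed harmonic oscillator is an unconditional basis*, Cent. Eur. J. Math. **10** (2012), 569–589.
2. J. Adduci, B. Mityagin, *Root system of a perturbation of a selfadjoint operator with discrete spectrum*, Integral Equations Operator Theory **73** (2012), 153–175.
3. A. A. Belyaev, A. A. Shkalikov, *Multipliers in Bessel potential spaces. The case of different sign smooth indices*, arXiv:1801.01830.
4. E. B. Davies, *Wild spectral behaviour of anharmonic oscillators*, Bull. London Math. Soc. **32** (2000), 432–438.
5. I. C. Gohberg, M. G. Krein, *Introduction to the theory of linear nonselfadjoint operators*, Amer. Math. Soc., Providence, 1969.
6. T. Kato, *Perturbation theory for linear operators*, 2nd ed., Springer, Berlin, 1976.
7. A. S. Markus, *Introduction to the spectral theory of polynomial operator pencils*, Amer. Math. Soc., Providence, 1988.
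8. B. Mityagin, P. Siegl, *Root system of singular perturbations of the harmonic oscillator type operators*, Lett. Math. Phys. **106** (2016), 147–167.
9. B. Mityagin, P. Siegl, *Local form-subordination condition and Riesz basisness of root systems*, J. Anal. Math. **139** (2019), 83–119.
10. B. Mityagin, P. Siegl, J. Viola, *Differential operators admitting various rates of spectral projection growth*, J. Funct. Anal. **272** (2017), 3129–3175.
11. F. W. J. Olver, *Asymptotics and special functions*, Academic Press, New York, 1974.
12. V. Rabinovich, S. Roch, B. Silbermann, *Limit operators and their applications in operator theory*, Birkhäuser, Basel, 2004.
13. A. A. Shkalikov, *Perturbations of self-adjoint and normal operators with discrete spectrum*, Russian Math. Surveys **71** (2016), 907–964.
14. R. S. Strichartz, *Multipliers on fractional Sobolev spaces*, J. Math. Mech. **16** (1967), 1031–1060.
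15. H. Zwart, *Riesz basis for strongly continuous groups*, J. Differential Equations **249** (2010), 2397–2408.
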